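\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\title{A short proof of the $\Gamma$-convergence\\ of fractional perimeters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{trm}{Theorem}
\newtheorem{prop}[trm]{Proposition}
\newtheorem{lemma}[trm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ve}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\maketitle

\section{Introduction}

Let $n\ge1$ and $0<s<1$. The fractional perimeter of a measurable set $E\subset\R^n$ in a bounded open set $A$ is
\begin{equation}\label{def}
\J_s(E,A):=\frac12\iint_{\{x\in A\text{ or }y\in A\}}\frac{|\chi_E(x)-\chi_E(y)|}{|x-y|^{n+s}}\,dx\,dy .
\end{equation}
It splits as $\J_s=\J^1_s+\J^2_s$, where $\J_s^1$ is the contribution of $A\times A$ and $\J_s^2$ is that of the pairs with exactly one point in $A$. Both $\J_s$ and $\J^1_s$ increase with $A$.

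Energies of this type were considered by Visintin \cite{V}. The regularity theory for their minimizers began with Caffarelli, Roquejoffre and Savin \cite{CRS}, and Caffarelli and Valdinoci \cite{CV} examined the minimizers for $s$ close to $1$. Ambrosio, De Philippis and Martinazzi \cite{ADM} then proved that $(1-s)\J_s$ $\Gamma$-converges to a multiple of De Giorgi's perimeter $P$. They also obtained compactness and the convergence of local minimizers.

We give short proofs of these three theorems, the main one being Theorem~\ref{trm2}. Throughout, $\Omega\subset\R^n$ is a bounded open set with continuous boundary: near each boundary point it is, in suitable coordinates, the region above the graph of a continuous function (a half-line if $n=1$). This covers the connected Lipschitz sets of \cite{ADM}.

\begin{trm}[Equi-coercivity]\label{trm1}
Let $s_i\uparrow1$, and let $E_i$ be measurable sets such that $(1-s_i)\J^1_{s_i}(E_i,A)$ is bounded in $i$ for each open $A\Subset\Omega$. Then $(\chi_{E_i})$ is relatively compact in $L^1_\loc(\Omega)$, and each of its limit points is the characteristic function of a set of locally finite perimeter in $\Omega$.
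\end{trm}

We write $\omega_k$ for the Lebesgue measure of the unit ball of $\R^k$, with $\omega_0=1$.

\begin{trm}[$\Gamma$-convergence]\label{trm2}
Let $E\subset\R^n$ be measurable and let $s_i\uparrow1$.
\begin{itemize}
\item[(i)] If $\chi_{E_i}\to\chi_E$ in $L^1_\loc(\R^n)$, then
$$\liminf_{i\to\infty}(1-s_i)\J^1_{s_i}(E_i,\Omega)\ge\omega_{n-1}P(E,\Omega).$$
\item[(ii)] There are sets $E_i$ with $\chi_{E_i}\to\chi_E$ in $L^1_\loc(\R^n)$ and
$$\limsup_{i\to\infty}(1-s_i)\J_{s_i}(E_i,\Omega)\le\omega_{n-1}P(E,\Omega).$$
\end{itemize}
\end{trm}

We call $E$ a \emph{local minimizer} of $\J_s(\cdot,\Omega)$ if $\J_s(E,A)\le\J_s(F,A)$ whenever $A$ is open and $E\Delta F\subset A\Subset\Omega$. In \cite{ADM} the energies are compared in $\Omega$ itself. The two conditions agree when $\J_s(E,\Omega)<\infty$, because $\J_s(E,\Omega)-\J_s(E,A)$ does not depend on $E\cap A$. For infinite energy the comparison in $\Omega$ can be vacuous.

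\begin{trm}[Convergence of local minimizers]\label{trm3}
Let $s_i\uparrow1$, let $E_i$ be a local minimizer of $\J_{s_i}(\cdot,\Omega)$, and suppose that $\chi_{E_i}\to\chi_E$ in $L^1_\loc(\Omega)$. Then:
\begin{itemize}
\item[(i)] $\limsup_i(1-s_i)\J_{s_i}(E_i,A)<\infty$ for each open $A\Subset\Omega$;
\item[(ii)] $P(E,U)\le P(F,U)$ whenever $U$ is open and $E\Delta F\Subset U\subset\Omega$;
\item[(iii)] $(1-s_i)\J_{s_i}(E_i,A)\to\omega_{n-1}P(E,A)$ for each open $A\Subset\Omega$ with $P(E,\partial A)=0$.
\end{itemize}
\end{trm}

In \cite{ADM}, the lower bound of Theorem~\ref{trm2} is proved by blow-up at the reduced boundary, and the upper bound by polyhedral approximation. A gluing construction and the minimality of halfspaces then show that the two constants coincide. The shortest alternative we know comes from the theory of Bourgain, Brezis and Mironescu \cite{BBM}. For the lower bound one mollifies the sequence, applies Jensen's inequality, computes the limit for smooth functions uniformly along the sequence, and removes the mollifier. See Brezis \cite{Bre} and Ponce \cite{Po}, and \cite[Section~4]{LW} for a recent version. For the upper bound one uses the pointwise limit (D\'avila \cite{Da} for $\J^1_s$, Lombardini \cite{Lo} for $\J_s$), after approximating $E$ by sets whose perimeter does not charge $\partial\Omega$.

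Here each bound comes from a change of variables. For the lower bound we write $y=x+t^{1/(1-s)}e$ with $|e|=1$. The energy becomes an integral of difference quotients against a measure that \emph{does not depend on $s$}, so Fatou's lemma applies at once, with the sharp constant and with no regularization of the sequence. For the upper bound we compose $\chi_E$ with a diffeomorphism that is close to the identity and sends $\overline\Omega$ into $\Omega$. Changing variables in \eqref{def} then leaves only an interior estimate, which handles $\J^1_s$ and $\J^2_s$ together. No extension theorem, density theorem for sets of finite perimeter, or coarea formula is needed.

The individual devices have precedents.
\begin{itemize}
\item Gobbino \cite{Go} applies Fatou's lemma to integrals of finite differences, for kernels obtained by rescaling a fixed one.
\item Fern\'andez Bonder and Salort \cite{FS} use the substitution $t=r^{1-s}$ to identify the limit integrand of fractional Orlicz energies.
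\item Testing a difference quotient against a smooth function is classical. Li and Wang \cite[Section~3]{LW} do this, for a fixed function, to obtain the pointwise limit. Our interior estimate is the usual upper bound of that theory.
\item Inward vector fields on domains with continuous boundary are studied by Ball and Zarnescu \cite{BZ}.
\item Compactness by comparison with a convolution appears in \cite{BP,GS}.
\item The competitors used for Theorem~\ref{trm3} are those of \cite[Theorem~3.3]{CRS}, where $s$ is fixed. We average over the position of the cut, as is customary for classical minimal surfaces \cite{Gi}.
\end{itemize}
What we add is the observation that the substitution alone reduces the $\Gamma$-liminf inequality to Fatou's lemma, together with the resulting short route to all three theorems. The proofs use none of the results just cited. We take for granted only basic real analysis, Rellich's theorem, and the first properties of the variation of a function \cite[Section~3.1]{AFP}.

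\medskip
Our notation is as follows.

\noindent -- $S$ is the unit sphere of $\R^n$, and $de$ stands for $d\mathcal H^{n-1}(e)$. We often use
\begin{equation}\label{tail}
\int_{\{|z|\ge\delta\}}\frac{dz}{|z|^{n+s}}=\frac{n\omega_n}{s\delta^s}.
\end{equation}

\noindent -- $A_\delta:=\{x\in\R^n:\dist(x,A)<\delta\}$.

\noindent -- For $U$ open, the variation of $\chi_E$ in the direction $e$ is
$$|D_e\chi_E|(U):=\sup\Big\{\int_E\partial_e\varphi\,dx:\ \varphi\in C^1_c(U),\ |\varphi|\le1\Big\}\in[0,\infty].$$

\noindent -- For $r>0$ and $e\in S$,
$$V_{r,e}(E,A):=\int_{A\cap(A-re)}\frac{|\chi_E(x+re)-\chi_E(x)|}{r}\,dx .$$

\noindent With this notation, polar coordinates $y=x+re$ and the substitution $t=r^{1-s}$ give the identity on which the paper rests:
\begin{equation}\label{key}
\begin{split}
2(1-s)\J^1_s(E,A)&=\int_0^\infty\!\!\int_S V_{r,e}(E,A)\,de\,\frac{(1-s)\,dr}{r^s}\\
&=\int_0^\infty\!\!\int_S V_{t^{1/(1-s)},\,e}(E,A)\,de\,dt .
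\end{split}
\end{equation}

\section{Proof of Theorem~\ref{trm1}}

Fix a ball $B$ and an open set $A$ with $B\Subset A\Subset\Omega$, and let $M:=\sup_i2(1-s_i)\J^1_{s_i}(E_i,A)$. Restricting the last integral in \eqref{key} to $0<t<1/2$, we find radii $r_i$ with
$$0<r_i\le2^{-1/(1-s_i)},\qquad\int_SV_{r_i,e}(E_i,A)\,de\le2M .$$
We take $i$ so large that the $r_i$-neighbourhood of $B$ lies in $A$.

Let $v_i(x)$ be the mean of $\chi_{E_i}$ over the ball of centre $x$ and radius $r_i$. Its weak gradient is
$$\nabla v_i(x)=\frac1{\omega_n}\int_S\frac{\chi_{E_i}(x+r_ie)-\chi_{E_i}(x)}{r_i}\,e\,de .$$
Indeed, for a smooth function in place of $\chi_{E_i}$ this follows from the divergence theorem and $\int_Se\,de=0$, and the formula passes to limits in $L^1_\loc$. Hence $\|\nabla v_i\|_{L^1(B)}\le2M/\omega_n$. Moreover
\begin{align*}
\|v_i-\chi_{E_i}\|_{L^1(B)}&\le\frac1{\omega_nr_i^n}\int_B\int_{\{|y-x|<r_i\}}|\chi_{E_i}(x)-\chi_{E_i}(y)|\,dy\,dx\\
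&\le\frac{2r_i^{s_i}}{\omega_n}\J^1_{s_i}(E_i,A)\le\frac{M}{\omega_n}\,\frac{2^{-s_i/(1-s_i)}}{1-s_i}\longrightarrow0 .
\end{align*}
By Rellich's theorem $(v_i)$, and therefore $(\chi_{E_i})$, is relatively compact in $L^1(B)$. Each limit point is a characteristic function, and its variation in $B$ is at most $2M/\omega_n$ by lower semicontinuity. A diagonal argument over countably many balls covering $\Omega$ finishes the proof.\qed

\section{Proof of Theorem~\ref{trm2}}

This section does not depend on the previous one. We use the elementary formula
\begin{equation}\label{cauchy}
\int_S|D_e\chi_E|(U)\,de=2\omega_{n-1}P(E,U),
\end{equation}
which holds whether or not $P(E,U)$ is finite; see Proposition~\ref{dir} in the appendix.

\subsection{The $\Gamma$-liminf inequality}

Part (i) is the case $A=\Omega$ of the following lemma.

\begin{lemma}\label{lower}
Let $A$ be a bounded open set, $s_i\uparrow1$, and $\chi_{E_i}\to\chi_E$ in $L^1_\loc(A)$. Then
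$$\liminf_{i\to\infty}(1-s_i)\J^1_{s_i}(E_i,A)\ge\omega_{n-1}P(E,A).$$
\end{lemma}

\begin{proof}
Fix $t\in(0,1)$ and $e\in S$. Then $r_i:=t^{1/(1-s_i)}\to0$. Let $\varphi\in C^1_c(A)$ with $|\varphi|\le1$. For large $i$ the support of $\varphi$ lies in $A\cap(A-r_ie)$, so
\begin{align*}
V_{r_i,e}(E_i,A)&\ge\int\frac{\chi_{E_i}(x)-\chi_{E_i}(x+r_ie)}{r_i}\,\varphi(x)\,dx\\
&=\int_{E_i}\frac{\varphi(x)-\varphi(x-r_ie)}{r_i}\,dx\longrightarrow\int_E\partial_e\varphi\,dx .
\end{align*}
The limit holds because the quotients of $\varphi$ converge uniformly and are eventually supported in a fixed compact subset of $A$. Taking the supremum over $\varphi$ gives $\liminf_iV_{r_i,e}(E_i,A)\ge|D_e\chi_E|(A)$. Now discard $t\ge1$ in \eqref{key}, and apply Fatou's lemma and \eqref{cauchy}:
\[
\liminf_{i\to\infty}2(1-s_i)\J^1_{s_i}(E_i,A)\ge\int_0^1\!\!\int_S|D_e\chi_E|(A)\,de\,dt=2\omega_{n-1}P(E,A).\qedhere
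\]
\end{proof}

\subsection{The $\Gamma$-limsup inequality}

We begin with the interior estimate.

\begin{lemma}\label{upper}
If $A\Subset U$ are open and $E$ is measurable, then
$$\limsup_{s\uparrow1}(1-s)\J_s(E,A)\le\omega_{n-1}P(E,U).$$
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $A_{2\delta}\Subset U$. By \eqref{tail}, the pairs with $|x-y|\ge\delta$ contribute at most $n\omega_n|A|/(s\delta^s)$ to \eqref{def}. All other pairs have $x\in A_\delta$ and $y=x+re$ with $r<\delta$. By Proposition~\ref{dir}(b) and \eqref{cauchy}, they contribute at most
$$\frac12\int_0^\delta\!\!\int_S|D_e\chi_E|(U)\,de\,\frac{dr}{r^s}=\frac{\delta^{1-s}}{1-s}\,\omega_{n-1}P(E,U).$$
Multiply by $1-s$ and let $s\uparrow1$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{trm2}(ii).}
We may assume $P(E,\Omega)<\infty$. By Proposition~\ref{field} there is $X\in C^\infty_c(\R^n;\R^n)$ such that $\Phi_\ve(x):=x+\ve X(x)$ maps $\overline\Omega$ into $\Omega$ for all small $\ve>0$. Let $L$ be the Lipschitz constant of $X$. If $\ve L<1$, then $\Phi_\ve$ is a diffeomorphism of $\R^n$ with
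$$|\Phi_\ve(x)-\Phi_\ve(y)|\le(1+\ve L)|x-y|,\qquad|\det D\Phi_\ve|\ge(1-\ve L)^n .$$
Set $F_\ve:=\Phi_\ve^{-1}(E)$. Substituting $x'=\Phi_\ve(x)$ and $y'=\Phi_\ve(y)$ in \eqref{def}, we obtain
$$\J_s(F_\ve,\Omega)\le c_\ve\,\J_s(E,\Phi_\ve(\Omega)),\qquad c_\ve:=\frac{(1+\ve L)^{n+1}}{(1-\ve L)^{2n}} .$$
Since $\Phi_\ve(\Omega)\Subset\Omega$, Lemma~\ref{upper} yields
\begin{equation}\label{rec}
\limsup_{s\uparrow1}(1-s)\J_s(F_\ve,\Omega)\le c_\ve\,\omega_{n-1}P(E,\Omega).
\end{equation}

As $\ve\to0$ we have $c_\ve\to1$. Also $f\circ\Phi_\ve\to f$ in $L^1(\R^n)$ for every $f\in L^1(\R^n)$: this is clear for $f\in C_c(\R^n)$, and the composition operators are uniformly bounded on $L^1$. Taking for $f$ the restriction of $\chi_E$ to a large ball, we get $\chi_{F_\ve}\to\chi_E$ in $L^1_\loc(\R^n)$. By \eqref{rec}, the sets $E_i:=F_{\ve_i}$ have the required properties if $\ve_i\to0$ slowly enough.\qed

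\section{Proof of Theorem~\ref{trm3}}

\emph{Step 1: the energy bound.} By monotonicity it suffices to prove (i) when $A\Subset\Omega$ is a finite union of balls, so that $P(A,\Omega)<\infty$. Comparison with $E_i\setminus A$ gives
$$\J_{s_i}(E_i,A)\le\J_{s_i}(E_i\setminus A,A)\le\J_{s_i}(A,A).$$
Thus (i) follows from Lemma~\ref{upper}, applied to the set $A$. By Lemma~\ref{lower}, $E$ has locally finite perimeter in $\Omega$.

\medskip
\noindent\emph{Step 2: comparison.} Let $A\Subset U\subset\Omega$ be open and let $E\Delta F\subset A$. We claim that
\begin{equation}\label{chain}
\begin{split}
\omega_{n-1}P(E,A)&\le\liminf_{i\to\infty}(1-s_i)\J_{s_i}(E_i,A)\\
&\le\limsup_{i\to\infty}(1-s_i)\J_{s_i}(E_i,A)\le\omega_{n-1}P(F,U).
\end{split}
\end{equation}
The first inequality follows from Lemma~\ref{lower}. For the last one choose $\delta>0$ with $A_{2\delta}\Subset U$. Fix $i$, and write $s:=s_i$, $D:=E_i\Delta E$ and $d:=\dist(\cdot,A)$. For $0<\tau<\delta$ consider the competitor
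$$G:=(F\cap A_\tau)\cup(E_i\setminus A_\tau).$$
If $x\in A_\tau$ and $y\notin A_\tau$, then $\chi_F(y)=\chi_E(y)$, and hence
$$|\chi_G(x)-\chi_G(y)|\le|\chi_F(x)-\chi_F(y)|+\chi_D(y).$$
Minimality and monotonicity therefore give
\begin{equation}\label{cut}
\begin{split}
\J_s(E_i,A)\le\J_s(E_i,A_\tau)&\le\J_s(G,A_\tau)\\
&\le\J_s(F,A_\delta)+\int_{D\setminus A_\tau}\int_{A_\tau}\frac{dx\,dy}{|x-y|^{n+s}} .
\end{split}
\end{equation}
In the last integral $|x-y|\ge d(y)-\tau$, and this exceeds $\delta$ when $y\notin A_{2\delta}$. By \eqref{tail}, the integral is at most
$$\frac{n\omega_n}{s}\bigg(\frac{|\Omega|}{\delta^s}+\int_{(D\cap A_{2\delta})\setminus A_\tau}\frac{dy}{(d(y)-\tau)^s}\bigg).$$
For every $y$ we have
$$\frac1\delta\int_0^{\min\{\delta,d(y)\}}\frac{d\tau}{(d(y)-\tau)^s}\le\frac1\delta\int_0^\delta\frac{d\sigma}{\sigma^s}=\frac1{(1-s)\delta^s}.$$
Averaging \eqref{cut} over $\tau\in(0,\delta)$, we arrive at
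$$(1-s)\J_s(E_i,A)\le(1-s)\J_s(F,A_\delta)+\frac{n\omega_n}{s\delta^s}\Big((1-s)|\Omega|+|(E_i\Delta E)\cap A_{2\delta}|\Big).$$
The last term tends to $0$ as $i\to\infty$. Lemma~\ref{upper}, applied to $F$ and $A_\delta\Subset U$, now proves \eqref{chain}.

\medskip
\noindent\emph{Step 3: conclusion.} Letting $A$ increase to $U$ in \eqref{chain} gives (ii). For (iii), take $F=E$ and $U=A_\eta$ in \eqref{chain}. By Step~1, $P(E,A_\eta)\to P(E,\overline A)=P(E,A)$ as $\eta\downarrow0$.\qed

\section{Appendix. Two standard facts}

Both statements below are known. We prove them to keep the paper self-contained.

\begin{prop}\label{dir}
Let $U$ be open and let $E$ be measurable.
\begin{itemize}
\item[(a)] Formula \eqref{cauchy} holds in $[0,\infty]$.
\item[(b)] If $W_\delta\Subset U$, $0<r<\delta$ and $e\in S$, then
$$\int_W|\chi_E(x+re)-\chi_E(x)|\,dx\le r\,|D_e\chi_E|(U).$$
\end{itemize}
\end{prop}

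\begin{proof}
(a) If $P(E,U)<\infty$, write $D\chi_E=\nu|D\chi_E|$ with $|\nu|=1$, so that $|D_e\chi_E|(U)=\int_U|e\cdot\nu|\,d|D\chi_E|$. Each of the two hemispheres with pole $\pm\nu$ projects onto the unit ball of $\nu^\perp$ with Jacobian $|e\cdot\nu|$. Hence $\int_S|e\cdot\nu|\,de=2\omega_{n-1}$, and Fubini's theorem gives \eqref{cauchy}. If $P(E,U)=\infty$, the vectors $e\in\R^n$ with $|D_e\chi_E|(U)<\infty$ form a proper linear subspace, so the integrand in \eqref{cauchy} is infinite almost everywhere.

(b) Let $u$ be a mollification of $\chi_E$ at a scale smaller than the distance from $W_\delta$ to $U^c$. The fundamental theorem of calculus gives
$$\int_W|u(x+re)-u(x)|\,dx\le r\int_{W_\delta}|\partial_eu|\,dx\le r\,|D_e\chi_E|(U).$$
Now let the scale tend to $0$.
\end{proof}

\begin{prop}\label{field}
There is $X\in C_c^\infty(\R^n;\R^n)$ such that $x+\ve X(x)\in\Omega$ for all $x\in\overline\Omega$ and all sufficiently small $\ve>0$, the threshold being independent of $x$.
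\end{prop}

\begin{proof}
Since $\Omega$ is locally an epigraph, $\partial\Omega$ can be covered by open balls $B(z_j,\rho_j)$, $1\le j\le N$, with unit vectors $\nu_j$ such that
\begin{equation}\label{seg}
y+t\nu_j\in\Omega\qquad\text{for }y\in\overline\Omega\cap B(z_j,2\rho_j),\quad0<t<\rho_j .
\end{equation}
Take smooth $\psi_j:\R^n\to[0,1]$ with $\{\psi_j>0\}=B(z_j,\rho_j)$, and put $X:=\sum_j\psi_j\nu_j$.

Let $N\ve<\min_j\rho_j$ and $x\in\overline\Omega$. Define $x_0:=x$ and $x_j:=x_{j-1}+\ve\psi_j(x)\nu_j$, so that $x_N=x+\ve X(x)$. Suppose $x_{j-1}\in\overline\Omega$. If $\psi_j(x)=0$, then $x_j=x_{j-1}$. Otherwise $|x_{j-1}-z_j|<\rho_j+N\ve<2\rho_j$, and $x_j\in\Omega$ by \eqref{seg}. By induction, $x_N\in\Omega$ as soon as some $\psi_j(x)$ is positive. If all $\psi_j(x)$ vanish, then $x\notin\partial\Omega$ and $x_N=x\in\Omega$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADM} L. Ambrosio, G. De Philippis, L. Martinazzi, \emph{Gamma-convergence of nonlocal perimeter functionals}, Manuscripta Math. \textbf{134} (2011), 377--403.

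\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{BZ} J. M. Ball, A. Zarnescu, \emph{Partial regularity and smooth topology-preserving approximations of rough domains}, Calc. Var. Partial Differential Equations \textbf{56} (2017); arXiv:1312.5156.

\bibitem{BP} J. Berendsen, V. Pagliari, \emph{On the asymptotic behaviour of nonlocal perimeters}, ESAIM Control Optim. Calc. Var. \textbf{25} (2019), Paper 48.

\bibitem{BBM} J. Bourgain, H. Brezis, P. Mironescu, \emph{Another look at Sobolev spaces}, in Optimal Control and Partial Differential Equations, IOS Press, 2001, 439--455.

\bibitem{Bre} H. Brezis, \emph{How to recognize constant functions. Connections with Sobolev spaces}, Russian Math. Surveys \textbf{57} (2002), 693--708.

\bibitem{CRS} L. Caffarelli, J.-M. Roquejoffre, O. Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. \textbf{63} (2010), 1111--1144.

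\bibitem{CV} L. Caffarelli, E. Valdinoci, \emph{Uniform estimates and limiting arguments for nonlocal minimal surfaces}, Calc. Var. Partial Differential Equations \textbf{41} (2011), 203--240.

\bibitem{Da} J. D\'avila, \emph{On an open question about functions of bounded variation}, Calc. Var. Partial Differential Equations \textbf{15} (2002), 519--527.

\bibitem{FS} J. Fern\'andez Bonder, A. M. Salort, \emph{Fractional order Orlicz--Sobolev spaces revisited}, arXiv:2611.28950 (2026).

\bibitem{GS} L. Gennaioli, G. Stefani, \emph{Sharp conditions for the BBM formula and asymptotics of heat content-type energies}, arXiv:2502.14655 (2025).

\bibitem{Gi} E. Giusti, \emph{Minimal surfaces and functions of bounded variation}, Birkh\"auser, 1984.

\bibitem{Go} M. Gobbino, \emph{Finite difference approximation of the Mumford--Shah functional}, Comm. Pure Appl. Math. \textbf{51} (1998), 197--228.

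\bibitem{LW} J. Li, Z. Wang, \emph{Bourgain--Brezis--Mironescu formula for BV functions on arbitrary open sets and applications}, arXiv:2609.27163 (2026).

\bibitem{Lo} L. Lombardini, \emph{Fractional perimeters from a fractal perspective}, Adv. Nonlinear Stud. \textbf{19} (2019), 165--196.

\bibitem{Po} A. C. Ponce, \emph{A new approach to Sobolev spaces and connections to $\Gamma$-convergence}, Calc. Var. Partial Differential Equations \textbf{19} (2004), 229--255.

\bibitem{V} A. Visintin, \emph{Generalized coarea formula and fractal sets}, Japan J. Indust. Appl. Math. \textbf{8} (1991), 175--201.

\end{thebibliography}

\end{document}
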